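\documentclass[12pt]{amsart}
\usepackage[a4paper,hscale=0.72,vscale=0.77,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{ass}{Assumption}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\St}{\mathbb S}

\title[Sticky couplings of Markov processes]
{Sticky couplings of Markov processes:\\ a universal bound and the exact threshold for drifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a Feller process $(X_t)$ and an arbitrary perturbation $(Y_t)$ can be
coupled so that, at all times simultaneously, $P[X_t\neq Y_t]$ is bounded by a Dini
integral of their local defects. The path laws may be mutually singular. This gives
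long-time stable sticky couplings for rough drifts, stable noise, kinetic Langevin
equations and the $\Phi^4_2$ dynamics. The Dini condition is sharp. For Brownian
motion shifted by a continuous function $f$, we determine the smallest expected time
spent apart up to constant factors, and we prove that a sticky coupling exists if
and only if $f$ agrees with a $W^{1/2,1}$ function on a set of positive measure.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X_t)$ be a Markov process and let $(Y_t)$ be a perturbation of it. The model
case is a pair of equations on $\R^d$,
\begin{alignat}{2}
 dX_t&=b(t,X_t)\,dt+dL_t, &\qquad X_0&=x,\label{X}\\
 dY_t&=b(t,Y_t)\,dt+dL_t+dA_t, &\qquad Y_0&=y,\label{Y}
\end{alignat}
where $(L_t)$ is a L\'evy process and $(A_t)$ is continuous and adapted. The choice
$dA_t=(\tilde b-b)(t,Y_t)\,dt$ gives two equations with different drifts. We call a
coupling of the laws of $X$ and $Y$ \emph{sticky} if, with positive probability, the
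set $\{t:X_t=Y_t\}$ has positive Lebesgue measure. When does such a coupling exist,
and how small can it make $P[X_t\ne Y_t]$ for all $t$ at once?

\smallskip
Howitt \cite{Ho} constructed sticky couplings of one-dimensional Brownian motions
with drift. Eberle and Zimmer \cite{EZ} did so in any dimension, for Brownian noise,
a drift that is contractive at large distances, and a bounded difference
$\tilde b-b$. Their bounds are stable for long times. They also proposed to develop
sticky couplings for kinetic and for infinite-dimensional equations. Their method has
since been carried over to autoregressive chains \cite{DEEGM} and to nonlinear
equations \cite{DEGS}, and it is used for variance reduction \cite{DES}. For kinetic
equations, approximations of couplings that stick on a subspace are used instead,
see \cite{Sch}; obstructions to Markovian couplings are studied in \cite{BCS}.
For perturbed chains in discrete time we refer to \cite{JM,RS,Tr}. Couplings that
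maximize the \emph{first} time of disagreement are treated in \cite{EKRR,HJ}.
Total variation bounds at a fixed time, as in \cite{BRS}, give a different coupling
for each time.

The continuous-time sticky couplings above concern processes whose path laws are
locally equivalent when they start at the same point. This fails for pure jump
noise with different drifts, for many drifts that are distributions, and for many
stochastic partial differential equations. It has not been clear whether sticky
couplings exist in such situations.

\smallskip
We prove two main results. The first is that
\[
 P[X_t\neq Y_t]\ \le\ 3\int_0^\infty\beta(h)\,\frac{dh}{h}\qquad\text{for all }t\ge0
\]
under a single coupling, whenever $X$ is a Feller process and $Y$ has the same
initial law. Here $\beta(h)$ measures how far $Y$ is from following the dynamics of
$X$ on the time scale $h$. No ellipticity or absolute continuity is needed, and $Y$
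need not be Markov.

The second result is a converse. It plays the role for sticky couplings that the
Cameron--Martin theorem plays for absolute continuity. For a Brownian motion $B$ and
a continuous function $f$, a sticky coupling of $B$ and $B+f$ exists exactly when
$f$ coincides, on a set of positive measure, with a function in the fractional
Sobolev space $W^{1/2,1}$. Thus \emph{half} a derivative in $L^1$ replaces one
derivative in $L^2$. We also show that co-adapted couplings need a full derivative.
The couplings in this paper therefore have to be anticipating in general.

\smallskip
\textbf{Outline:} Section \ref{sec:main} contains the results and examples. In
Section \ref{sec:walks} we prove the inequality behind the converse, by an induction
on the number of scales. In Section \ref{sec:proofs} we construct the couplings and
prove the theorems.

\section{Main results}\label{sec:main}

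We write $\|\mu-\nu\|=\sup_\Gamma|\mu(\Gamma)-\nu(\Gamma)|$ for the total variation
distance, and $|\Gamma|$ for the Lebesgue measure or the cardinality of a set.

\subsection{Sticky couplings of general Markov processes}

Let $\St$ be a Polish space and $(P_{s,t})_{0\le s\le t}$ a Markov transition
function on $\St$ with $P_{s,s}(x,\cdot)=\delta_x$.

\begin{ass}\label{ass1}
For each $u$, the map $(s,x)\mapsto P_{s,u}(x,\cdot)$ is weakly continuous on
$[0,u]\times\St$. The process $(X_t)$ is a c\`adl\`ag Markov process with this
transition function and initial law $\mu$. The process $(Y_t)$ is c\`adl\`ag,
continuous in probability and adapted to a filtration $(\F_t)$, and it has initial
law $\nu$.
\end{ass}

For $s\le t\le u$ we define the \emph{defect}
\[
 \delta(s,t,u)\ =\ E\,\big\|\,E[P_{t,u}(Y_t,\cdot)\mid\F_s]-P_{s,u}(Y_s,\cdot)\,\big\| ,
\]
using a regular conditional law of $Y_t$. It is the error caused by following $Y$
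instead of $X$ during $[s,t]$, observed after it has been smoothed by the dynamics
of $X$ during $[t,u]$.

\begin{ass}\label{ass2}
There is a measurable function $\beta$ on $(0,\infty)$ such that
\[
 \delta(s,s+h,s+2h)\ \le\ \beta(h)\qquad\text{for any }s\ge0\text{ and }h>0 .
\]
\end{ass}

\begin{thm}[Universal sticky coupling]\label{thm1}
Under Assumptions \ref{ass1} and \ref{ass2}, there is a coupling of $X$ and $Y$ such
that for every $t\ge0$,
\begin{equation}\label{main}
 P[X_t\ne Y_t]\ \le\ \|\mu P_{0,t}-\nu P_{0,t}\|\ +\ 3\int_0^\infty\beta(h)\,\frac{dh}h .
\end{equation}
\end{thm}

\begin{rem}
Convergence of the integral at $0$ is a regularity condition on the perturbation.
Convergence at infinity comes from mixing of $X$. If $Y$ has the same transition
function as $X$, then $\beta=0$, and \eqref{main} is the bound attained by
Griffeath's maximal coupling \cite{Gr}.
\end{rem}

\subsection{Equations with different drifts}

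In applications, $\beta$ is estimated by a synchronous coupling and a smoothing
bound for $X$ alone. Consider \eqref{X} and \eqref{Y}, where $L$ is an
$(\F_t)$-L\'evy process and $b$ is locally Lipschitz with
$\langle z-z',b(t,z)-b(t,z')\rangle\le\Lambda|z-z'|^2$ for some $\Lambda\ge0$.
Suppose that, for a measurable function $k$,
\begin{equation}\label{k}
 \|P_{s,s+h}(z,\cdot)-P_{s,s+h}(z',\cdot)\|\ \le\ k(h)\,|z-z'|
 \qquad\text{for all }s,h,z,z'.
\end{equation}

\begin{thm}\label{thm2}
\begin{itemize}
\item[(i)] If $A$ has finite variation and $E\int_s^t|dA|\le M(t-s)$ for all $s\le t$,
there is a coupling with
\[
 P[X_t\neq Y_t]\ \le\ k(t)\,|x-y|+3M\int_0^\infty k(h)\,dh\qquad\text{for all }t>0 .
\]
\item[(ii)] If $b(t,\cdot)$ is $\Lambda$-Lipschitz and $E|A_t-A_s|\le\omega(t-s)$ for
a non-decreasing function $\omega$, there is a coupling such that for all $t>0$,
\[
 P[X_t\neq Y_t]\ \le\ k(t)\,|x-y|+3e^{\Lambda}\Big(\int_0^1k(h)\,\omega(h)\,\frac{dh}h
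 +2\,\omega(1)\int_1^\infty k(h)\,dh\Big).
\]
\end{itemize}
\end{thm}

The estimates needed for the following examples are checked in
Section \ref{sec:proofs}.

\begin{example}[Brownian noise]\label{ex:bm}
Let $L$ be a Brownian motion and let $b$ be contractive at large distances in the
sense of \cite[Assumption 2]{EZ}. Then \eqref{k} holds with
$k(h)=Ch^{-1/2}e^{-ch}$ and dimension-free constants. This follows from the gradient
bound in \cite[Theorem 2.1]{WW} and the Wasserstein contraction in \cite{Eb}.
For $x=y$, part (i) gives $P[X_t\ne Y_t]\le CM$. This is the order obtained in
\cite{EZ} for small $M$, but now the drift difference may depend on the past and
only its first moment has to be bounded.

If $b$ is Lipschitz, part (ii) applies with $\omega(h)=Mh^{H}$ for any $H>1/2$.
For instance, $A$ may be a small multiple of an independent fractional Brownian
motion with Hurst index $H$. For $H\le3/4$ the path laws are then mutually singular
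\cite{Ch}.
\end{example}

\begin{example}[Stable noise]\label{ex:stable}
Let $L$ be a rotationally symmetric $\alpha$-stable process, $\alpha<2$, and let
$\langle z-z',b(t,z)-b(t,z')\rangle\le-K|z-z'|^2$ with $K>0$. By
\cite[Theorem 2.1 and Remark 2.1]{WW}, we can take
$k(h)=C_\alpha h^{-1/\alpha}e^{-Kh/2}$. Hence, for $\alpha>1$, $x=y$ and drifts that
differ by at most $M$, there is a coupling with
\[
 P[X_t\ne Y_t]\ \le\ C'_\alpha\,M\,K^{1/\alpha-1}\qquad\text{for all }t\ge0 .
\]
Here a non-zero constant drift difference already makes the path laws singular on
every time interval, because $L$ can be recovered from the jumps. The condition
$\alpha>1$ is sharp: for $\alpha\le1$ and $m\neq0$, the processes $L_t$ and $L_t+mt$
have no sticky coupling.
\end{example}

\begin{example}[Kinetic Langevin equations]\label{ex:kin}
Let $X=(Q,V)$ solve
\[
 dQ_t=V_t\,dt,\qquad dV_t=(b(Q_t)-\gamma V_t)\,dt+\sqrt{2\gamma}\,dB_t
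\]
with $b$ Lipschitz, and let $Y$ solve the same system with $dA_t$ added to the second
equation. Assume the $L^1$ Wasserstein bound
$\mathcal W^1(P_{0,h}(z,\cdot),P_{0,h}(z',\cdot))\le C_0e^{-ch}|z-z'|$. It is proved
in \cite[Section 2.4]{Sch}, with dimension-free constants, for a class of non-convex
and non-gradient forces at large friction. If $X_0=Y_0$ and $\omega$ is as in
Theorem \ref{thm2}, there is a coupling with
\[
 P[X_t\ne Y_t]\ \le\ C\Big(\omega(1)+\int_0^1\omega(h)\,h^{-3/2}\,dh\Big)
 \qquad\text{for all }t\ge0 .
\]
The constant depends only on $\gamma$, $C_0$, $c$ and the Lipschitz constant of $b$.
Position and velocity stick simultaneously, not only a linear combination of them.
\end{example}

\begin{example}[The $\Phi^4_2$ dynamics]\label{ex:spde}
Fix $\gamma\in(0,1)$ and let $\St=H^{-\gamma}(\mathbb T^2)$. Let $W$ be a cylindrical
Wiener process on $L^2(\mathbb T^2)$, let $(a_t)$ be progressively measurable, and
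consider
\[
 dX_t=(\Delta-1)X_t\,dt+dW_t,\qquad dY_t=(\Delta-1)Y_t\,dt+a_t\,dt+dW_t,\qquad X_0=Y_0 .
\]
If $E\|a_t\|_{H^{-\gamma}}\le M$ for all $t$, there is a coupling with
$P[X_t\ne Y_t]\le C_\gamma M$ for all $t$. The stationary $\Phi^4_2$ dynamics
\cite{DPD} with coupling constant $\lambda\le1$ has this form, with
$a_t=-\lambda\,{:}Y_t^3{:}$ and $M\le C_\gamma\lambda$. At each time, the
\emph{whole field} therefore equals the solution of the linear equation with
probability $1-O(\lambda)$. The drift is not in $L^2(\mathbb T^2)$, so Girsanov's
theorem does not apply to it.
\end{example}

\subsection{The exact range of sticky couplings}

For a measurable function $f:[0,1]\to\R^d$, let
\[
 D(f)\ =\ \inf\ E\,\big|\{t\in[0,1]:B_t\ne B'_t+f(t)\}\big| ,
\]
where the infimum runs over all couplings of two Brownian motions started at $0$.
This is the smallest expected time spent apart, a version of Ornstein's
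$\bar d$-distance. A sticky coupling on $[0,1]$ exists if and only if $D(f)<1$. Set
\[
 [g]=\int_0^1\frac{|g(t)|}{t^{1/2}}\,dt+\iint_{0<s<t<1}\frac{|g(t)-g(s)|}{(t-s)^{3/2}}\,ds\,dt,
 \qquad
 \mathcal K(f)=\inf_g\big([g]+|\{f\ne g\}|\big).
\]
The space $W^{1/2,1}$ consists of the integrable functions for which the double
integral is finite.

\begin{thm}[Characterization of sticky shifts]\label{thm3}
Let $f:[0,1]\to\R^d$ be continuous with $f(0)=0$.
\begin{itemize}
\item[(i)] There are universal constants $c,C\in(0,\infty)$ such that
\[
 c\,d^{-1/2}\,\mathcal K(f)\ \le\ D(f)\ \le\ C\,\mathcal K(f).
\]
\item[(ii)] A sticky coupling of $B$ and $B+f$ on $[0,1]$ exists if and only if there
is $g\in W^{1/2,1}$ with $|\{f=g\}|>0$.
\item[(iii)] The same criterion holds for non-explosive solutions of
$dX_t=b(t,X_t)\,dt+dB_t$ and $dY_t=\tilde b(t,Y_t)\,dt+df(t)+dB_t$ with locally
Lipschitz $b,\tilde b$ and a common starting point.
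\end{itemize}
\end{thm}

\begin{example}[Sharpness of the Dini condition]\label{ex:takagi}
For $\epsilon_j\in[0,1]$ let
\[
 f(t)=\sum_{j\ge0}\epsilon_j\,2^{-j/2}\operatorname{dist}(2^jt,\Z).
\]
Then $B$ and $B+f$ have a sticky coupling if and only if $\sum_j\epsilon_j<\infty$.
Now let $\beta:(0,1]\to(0,1]$ be non-decreasing, with $h^{-1/4}\beta(h)$
non-increasing and $\int_0^1\beta(h)\,dh/h=\infty$. For $\epsilon_j=c\beta(2^{-j})$
and a small universal $c>0$, the processes $X=B$ and $Y=B+f$ satisfy the bound of
Assumption \ref{ass2} for all $h\le1$, but they have no sticky coupling.
\end{example}

A coupling is \emph{co-adapted} if $B$ and $B'$ are Brownian motions in a common
filtration. This class includes all Markovian couplings.

\begin{thm}[Co-adapted couplings]\label{thm4}
If $f$ is continuous and $B$ and $B+f$ have a co-adapted sticky coupling on $[0,1]$,
then $f$ coincides with a function of bounded variation on a set of positive measure.
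\end{thm}

Almost every path of a fractional Brownian motion with index in $(1/2,1)$ lies in
$W^{1/2,1}$ and is approximately differentiable almost nowhere. For such a shift,
sticky couplings exist, but none of them is co-adapted.

\subsection{Outlook}

Three questions remain open.

\smallskip
a) \emph{State-dependent roughness.} In Theorem \ref{thm3} the rough part of the
drift is deterministic. For general pairs of Markov processes we only prove the
sufficient condition of Theorem \ref{thm1}.

\smallskip
b) \emph{Simulation.} The coupling in Theorem \ref{thm1} comes from duality. Unlike
the coupling in \cite{EZ}, it is not given by an explicit approximation scheme, and
it does not come with a dominating one-dimensional diffusion.

\smallskip
c) \emph{Particle systems.} We bound the probability that the full states differ.
The componentwise couplings suggested in \cite{EZ} are not treated here.

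\section{Gaussian random walks with a deterministic shift}\label{sec:walks}

We use two standard facts. First, the total variation distance between
$\mathcal N(0,hI_d)$ and $\mathcal N(v,hI_d)$ is $\Psi(|v|/\sqrt h)$, where
$\Psi(a)=P[|\mathcal N(0,1)|\le a/2]$. The function $\Psi$ is increasing and concave,
$\Psi(a)\le a/\sqrt{2\pi}$, and $\Psi(1)>1/3$. In particular $\Psi(a)\ge a/3$ on
$[0,1]$. If $B,B'$ have Brownian increments and $p(t)=P[B_t\ne B'_t+f(t)]$, then
comparing increments gives
\begin{equation}\label{two}
 \Psi\big(|f(t)-f(s)|/\sqrt{t-s}\big)\ \le\ p(s)+p(t)\qquad\text{for }s<t .
\end{equation}

The second fact is Kantorovich--Rubinstein duality \cite[Chapter 5]{Vi}, in the
following form.

\begin{lem}\label{dual}
Let $c_\epsilon$ be bounded continuous metrics on a Polish space which increase to
$c$ as $\epsilon\downarrow0$. For probability measures $\mu$ and $\nu$,
\[
 \inf_\pi\int c\,d\pi\ =\ \sup_{\epsilon>0}\ \sup_F\ \int F\,d(\nu-\mu),
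\]
where $\pi$ runs over the couplings of $\mu$ and $\nu$, and $F$ over the functions
that are $1$-Lipschitz for $c_\epsilon$.
\end{lem}

\begin{proof}
The inner supremum is the optimal cost for $c_\epsilon$. Let $\pi$ be a weak limit
point of optimal couplings as $\epsilon\downarrow0$. By monotonicity, each
$\int c_\epsilon\,d\pi$ is at most the right-hand side, and hence so is
$\int c\,d\pi$. The other inequality follows from $c_\epsilon\le c$.
\end{proof}

\subsection{The discrete inequality}

Let $T\subset\Z$ be a finite interval. A \emph{walk} on $T$ is a real random vector
whose increments are independent standard normal variables. Its initial value is
arbitrary and may depend on the increments. We call $f:T\to\R$ \emph{admissible} if
$|f(t)-f(s)|\le|t-s|^{1/2}$ for all $s,t$, and we set
\[
 S_f(t)\ =\ \sum_{j\ge0:\ t+2^j\in T}2^{-j/2}\,|f(t+2^j)-f(t)| .
\]
An \emph{$f$-pair} is a pair $(X,Y)$ such that $X$ and $Y-f$ are walks. We write
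$p(t)=P[X_t\ne Y_t]$ and $\theta=\sum_{t\in T}p(t)$.

\begin{prop}\label{disc}
There is a universal constant $C_*$ such that for every $T$, every admissible $f$ and
every $f$-pair,
\begin{equation}\label{key}
 \sum_{t\in T}S_f(t)\,(1-p(t))\ \le\ C_*\,\theta .
\end{equation}
\end{prop}

The contribution of a single scale $j$ is controlled by \eqref{two}. The difficulty
is to show that the scales add up, that is, one interval of disagreement cannot pay
for many scales. We show that doubling the number of scales costs a factor so close
to $1$ that the product of these factors converges.

\begin{proof}
Let $C_N$ be the smallest constant in $[1,\infty]$ for which \eqref{key} holds
whenever $|T|\le2^N$. For such $T$ there are at most $N$ scales, so admissibility and
\eqref{two} give
\begin{equation}\label{crude}
 S_f\le N,\qquad \sum_tS_f(t)\le6N\theta,\qquad C_N\le6N .
\end{equation}
We prove that for a universal $C$ and all large $n$,
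\begin{equation}\label{rec}
 C_{2n}\ \le\ (1+Cn^{-1}\log n)\,C_n .
\end{equation}
Since $C_N$ is non-decreasing, iteration along the powers of two then proves the
proposition.

Let $N=2n$ be large and $|T|\le2^N$, and fix an admissible $f$ and an $f$-pair
$(X,Y)$. Until the last step we assume that
\begin{equation}\label{notsmall}
 \theta\ \ge\ 2^{-N}/3 .
\end{equation}

\smallskip
\emph{Test functions for $n$ consecutive scales:}
Fix an integer $k$ with $-n<k<N$, and put $h=2^{\max(k,0)}$ and $\ell=2^{k+n}$.
Fix also $u\in\{0,\dots,\ell-1\}$. The non-empty sets
$T\cap[u+i\ell,u+(i+1)\ell)$, $i\in\Z$, are called \emph{blocks}. For $t$ in a block
$I$, let
\[
 S^k(t)=\sum_{j:\ 2^j\ge h,\ t+2^j\in I}2^{-j/2}\,|f(t+2^j)-f(t)|,
 \qquad w(t)=C_n+S^k(t).
\]
Then $w\le7n\le4N$. We may assume $h<|T|$, since otherwise $S^k=0$ and the estimate
\eqref{onek} below is trivial.

Each block splits into residue classes $Q$ modulo $h$, each with at most $2^n$
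points. After dividing time by $h$ and space by $\sqrt h$, a walk restricted to $Q$
is a walk, $f|_Q$ is admissible, and the corresponding sum over scales is $S^k|_Q$.
Put $\sigma=1/N$ and $\lambda=(1+\sigma^2)^{-1/2}$. By the definition of $C_n$,
every $\lambda f$-pair $(X',Y')$ on $Q$ satisfies
\begin{equation}\label{ind}
 \lambda\sum_{t\in Q}S^k(t)\ \le\ \sum_{t\in Q}w(t)\,P[X'_t\ne Y'_t].
\end{equation}
On the space $\R^Q$ modulo constants, the metrics
\[
 c_\epsilon(x,y)=\inf_{a\in\R}\sum_{t\in Q}w(t)\min(1,|x_t-y_t-a|/\epsilon)
\]
increase to $c(x,y)=\min_a\sum_tw(t)\,1_{\{x_t\ne y_t+a\}}$. Any coupling of the
increments becomes a pair once we choose a minimizing constant $a$. So \eqref{ind}
is a lower bound for the optimal cost with respect to $c$.

Let $V$ be the restriction to $Q$ of a walk on $T$. Since $1-\sigma^2<\lambda$,
Lemma \ref{dual} gives a continuous function $\Phi_Q$ on $\R^Q$ that is invariant
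under adding constants, oscillates by at most $w(t)$ in the coordinate $t$, and
satisfies
\[
 E\,\Phi_Q(V+\lambda f)-E\,\Phi_Q(V)\ =\ (1-\sigma^2)\sum_{t\in Q}S^k(t).
\]
(Equality is achieved by multiplying $\Phi_Q$ by a number in $[0,1]$.) We smooth
these functions and add them up:
\[
 F_I(x)=\sum_{Q\subset I}E\,\Phi_Q\big(\lambda(x|_Q+\sigma V)\big),\qquad F=\sum_IF_I .
\]
If $V'$ is an independent copy of $V$, then $\lambda(V'+\sigma V)$ has the same
increments in law as $V$. Hence
\begin{equation}\label{mean}
 E\,F_I(Y)-E\,F_I(X)\ =\ (1-\sigma^2)\sum_{t\in I}S^k(t).
\end{equation}
Moreover,
\begin{equation}\label{lip}
 |F_I(x)-F_I(y)|\ \le\ \sum_{t\in I}w(t)\,\min\big(1,\,N|x_t-y_t|/\sqrt h\big).
\end{equation}
To see this, change one coordinate $t\in Q$ at a time. If $|Q|=1$, then $\Phi_Q$ is
constant. Otherwise normalize $V$ to vanish at another point of $Q$. Given the
remaining coordinates, $\sigma V_t$ is normal with variance at least $\sigma^2h/2$,
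and \eqref{lip} follows from $\Psi(a)\le\min(1,a/\sqrt{2\pi})$.

\smallskip
\emph{A good event:}
The function $F_I$ depends only on the increments inside $I$, and it oscillates by
at most $4N\ell$. Thus the variables $F_I(X)$ are independent, and so are the
variables $F_I(Y)$. Let $\Omega_0$ be the event on which
\begin{itemize}
\item all increments of $X$ and of $Y-f$ between two times $s,t$ are at most
$2N|t-s|^{1/2}$ in absolute value, and
\item for $Z=X$ and $Z=Y$, and for each family $\mathcal R$ of $r$ consecutive blocks,
\[
 \Big|\sum_{I\in\mathcal R}\big(F_I(Z)-E\,F_I(Z)\big)\Big|\ \le\ 4N^2\ell\sqrt r .
\]
\end{itemize}
By the Gaussian tail bound and Hoeffding's inequality, each of these conditions fails
with probability at most $2e^{-2N^2}$. There are at most $4\cdot4^N$ of them, and $F$
oscillates by at most $4N2^N$. By \eqref{notsmall}, for large $N$,
\begin{equation}\label{bad}
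 E\big[\,|F(Y)-F(X)|\,;\,\Omega_0^c\,\big]\ \le\ 32N\,8^Ne^{-2N^2}\ \le\ \theta/N .
\end{equation}

\smallskip
\emph{Short, medium and long gaps:}
A \emph{gap} is a maximal interval $J\subset T$ on which $X_t\neq Y_t$. We call it
short if $|J|<N^{-8}h$, long if $|J|>N^8\ell$, and medium otherwise. We now bound
$F(Y)-F(X)$ on $\Omega_0$.

A long gap $J$ contains at most $|J|/\ell+2\le2|J|/\ell$ blocks. By \eqref{mean} and
the definition of $\Omega_0$, these blocks contribute at most
\[
 \sum_{t\in J}S^k(t)+8N^2\sqrt{2\ell|J|}\ \le\ \sum_{t\in J}S^k(t)+12N^{-2}|J| .
\]
To all blocks not contained in a long gap we apply \eqref{lip}. At most $2\ell$
points of a long gap $J$ lie in such blocks, and they contribute at most
$8N\ell\le8N^{-7}|J|$. A point $t$ of a medium gap contributes at most $C_n+S^k(t)$.
A short gap $J$ is not all of $T$, so it has a neighbour at which $X$ and $Y$ agree.
For $t\in J$ we therefore have
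\[
 |X_t-Y_t|\ \le\ (4N+1)\,|J|^{1/2}\ \le\ 5N^{-3}\sqrt h,
\]
and $t$ contributes at most $20/N$. Altogether, on $\Omega_0$,
\[
 F(Y)-F(X)\ \le\ \sum_{t:\,X_t\ne Y_t}\big(S^k(t)+20/N\big)\ +\ C_n\sum_{J\text{ medium}}|J| .
\]
Let $\theta_k$ be the expected total length of the medium gaps. It does not depend on
$u$. We take expectations and use \eqref{mean}, \eqref{bad}, and the bound
$\sigma^2\sum_tS^k(t)\le6\theta/N$ from \eqref{crude}. This yields
\begin{equation}\label{onek}
 \sum_{t\in T}S^k(t)\,(1-p(t))\ \le\ C_n\theta_k+27\,\theta/N .
\end{equation}

\smallskip
\emph{Summing over $k$:}
We average \eqref{onek} over $u$ and sum over the fewer than $2N$ values of $k$.
For $j-n<k\le j$, the term of $S_f(t)$ with index $j$ occurs in $S^k(t)$ for a
fraction $1-2^{j-k-n}$ of the values of $u$. These fractions add up to at least
$n-1$. On the other hand, a given gap is medium for at most $n+16\log_2N+1$ values of
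$k$. Since $C_n\ge1$, we obtain
\begin{equation}\label{almost}
 \sum_{t\in T}S_f(t)\,(1-p(t))\ \le\ C'\theta,\qquad
 C'=\frac{n+16\log_2N+55}{n-1}\,C_n .
\end{equation}

\smallskip
\emph{Amplification:}
It remains to remove \eqref{notsmall}. Let
$a=\max_{s\ne t}|f(t)-f(s)|/|t-s|^{1/2}$. By \eqref{two}, $\theta\ge a/3$, so only
the case $0<a<2^{-N}$ is left. Choose an integer $m$ with
$2^{-N}\le ma\le2^{1-N}$.

We glue $m$ copies of the pair. Put $V^0=X$. Given $V^0,\dots,V^i$, sample
$V^{i+1}-V^i$ from the conditional law of $Y-f-X$ given that the increments of $X$
equal those of $V^i$. Then each $V^i$ is a walk, and
$P[V^i_t\ne V^{i+1}_t+f(t)]=p(t)$. Hence $(V^0,V^m+mf)$ is an $mf$-pair whose expected
number of disagreements is at most $m\theta$. The function $mf$ is admissible, the
new pair satisfies \eqref{notsmall}, and $S_{mf}\le N2^{1-N}$. By \eqref{almost},
\[
 m\sum_tS_f(t)\ =\ \sum_tS_{mf}(t)\ \le\ (C'+N2^{1-N})\,m\theta .
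\]
Thus $C_N\le C'+N2^{1-N}$, which implies \eqref{rec}.
\end{proof}

\subsection{Passage to continuous time}

\begin{prop}\label{cont}
Let $B,B'$ be continuous processes on a compact interval $J$, each with the
increments of a $d$-dimensional Brownian motion. Suppose that
$|f(t)-f(s)|\le R\,|t-s|^{1/2}$ on $J$, with $R\ge1$, and let
$p(t)=P[B_t\ne B'_t+f(t)]$. Then, for a universal $C$,
\[
 \iint_{s,t\in J,\ s<t}(1-p(s))\,\frac{|f(t)-f(s)|}{(t-s)^{3/2}}\,ds\,dt
 \ \le\ CR\sqrt d\int_Jp(t)\,dt .
\]
\end{prop}

\begin{proof}
Let $W$ be an independent Brownian motion. Replace $B$ by
$R^{-1}B+(1-R^{-2})^{1/2}W$, do the same for $B'$, and replace $f$ by $f/R$. This
does not change $p$, so we may assume $R=1$.

Let $d=1$. We apply Proposition \ref{disc}, after Brownian scaling, on
$J\cap(u+\epsilon\Z)$, and integrate over $u\in[0,\epsilon)$. This gives
\[
 \sum_{j\ge0}\varphi(2^j\epsilon)\le C_*\int_Jp,\qquad
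 \varphi(h)=\int_{\{s:\ s,s+h\in J\}}(1-p(s))\,\frac{|f(s+h)-f(s)|}{\sqrt h}\,ds .
\]
Integrating against $d\epsilon/\epsilon$ over $[\epsilon_0,2\epsilon_0]$ and letting
$\epsilon_0\downarrow0$ proves the claim. For general $d$, project onto a unit
vector $e$, which can only decrease $p$. Then average over $e$, using that the
spherical mean of $|\langle e,v\rangle|$ is at least $c|v|/\sqrt d$.
\end{proof}

The next lemma will remove the H\"older hypothesis. Let $\Gamma\subset[0,1]$ be closed
and non-empty. For a continuous function $\phi$, let $\phi_\Gamma$ be the continuous
function on $[\min\Gamma,1]$ that equals $\phi$ on $\Gamma$, is affine on each
complementary interval, and is constant after $\max\Gamma$.

\begin{lem}\label{interp}
Let $f$ be continuous, let $(B,B')$ be a coupling of Brownian motions, and put
$Z=B'+f-B$. There are continuous processes $\tilde B,\tilde B'$ on $[\min\Gamma,1]$
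with Brownian increments such that $\tilde B'+f_\Gamma-\tilde B=Z_\Gamma$. If
$|f(t)-f(s)|\le R|t-s|^{1/2}$ on $\Gamma$, then $f_\Gamma$ satisfies the same bound
on $[\min\Gamma,1]$.
\end{lem}

\begin{proof}
Let $W$ be an independent Brownian motion. The Gaussian process $W-W_\Gamma$ is
uncorrelated with $W|_\Gamma$, and hence independent of it. So we can take
$\tilde B=B_\Gamma+W-W_\Gamma$ and $\tilde B'=B'_\Gamma+W-W_\Gamma$.

For the H\"older bound we may assume $s<t\le\max\Gamma$. The bound is immediate if
$s$ and $t$ lie in the closure of the same complementary interval. Otherwise,
$|f_\Gamma(t)-f_\Gamma(s)|-R\sqrt{t-s}$ is convex in each variable on its
complementary interval, so it is largest when $s,t\in\Gamma$.
\end{proof}

\section{Construction of the couplings and proofs of the theorems}\label{sec:proofs}

We prove Theorem \ref{thm1} by testing against functions with bounded oscillation in
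each coordinate. This use of duality goes back to Dobrushin \cite{Do}; see also
Marton \cite{Ma} for the associated transport distance. We interpolate between the
two laws by hybrid processes, a standard device in perturbation theory, cf.\
\cite{Tr}. The increments of the interpolation are not summable in total variation.
We therefore remove the coordinates close to each increment and restore them one
dyadic scale at a time. This telescoping is modelled on the sewing lemmas of rough
analysis \cite{Gu,Le}.

\begin{proof}[Proof of Theorem \ref{thm1}]
We may assume that the integral in \eqref{main} is finite. Averaging against $da/a$
shows that there is $a\in[1,2]$ with
\[
 \sum_{j\in\Z}\beta(a2^j)\ \le\ \frac1{\log2}\int_0^\infty\beta(h)\,\frac{dh}h .
\]
Put $e(t)=\|\mu P_{0,t}-\nu P_{0,t}\|+2\sum_j\beta(a2^j)$. This function is
non-increasing. Since $2/\log2<3$, it suffices to achieve $P[X_t\ne Y_t]\le e(t)$.

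\smallskip
\emph{Cells and windows:}
A \emph{cell} of level $j$ is an interval $I=[ih,(i+1)h]$ with $h=a2^j$ and an
integer $i\ge0$. Its \emph{window} is $U(I)=(ih,(i+2)h)$. Let $I^*$ be the cell of
level $j+1$ containing $I$. Then $U(I)\subset U(I^*)$, and
\[
 U(I^*)\setminus U(I)=
 \begin{cases}
  [(i+2)h,(i+4)h) & \text{for even } i,\\
  ((i-1)h,ih]\cup[(i+2)h,(i+3)h) & \text{for odd } i.
 \end{cases}
\]
Call a time \emph{generic} if it is not an endpoint of any cell. A generic time lies
in $U(I^*)\setminus U(I)$ for at most two cells $I$ of each level, one with even and
one with odd index.

Fix generic times $T=\{t_1<\dots<t_n\}$ and weights $w_t>0$, and write
$w(U)=\sum_{t\in T\cap U}w_t$. Let $\varrho$ be a metric for $\St$, and let
$F:\St^T\to\R$ be $1$-Lipschitz for
\[
 c_\epsilon(x,y)=\sum_{t\in T}w_t\min(1,\varrho(x_t,y_t)/\epsilon).
\]
For $U\subset\R_+$, let $F^U$ be the infimum of $F$ over the coordinates in $T\cap U$.
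It is again $1$-Lipschitz, it does not depend on these coordinates, and
\begin{equation}\label{inf}
 0\ \le\ F^U-F^{U'}\ \le\ w(U'\setminus U)\qquad\text{for }U\subset U'.
\end{equation}

\smallskip
\emph{Hybrid processes:}
For a bounded Lipschitz function $G$ on $\St^T$, let $H_r(G)$ be its expectation for
the process that follows $Y$ up to time $r$ and then moves from $(r,Y_r)$ with the
transition function $P$. Thus $H_r(G)=E\,G(Y)$ for $r\ge t_n$. For
$r\in[t_i,t_{i+1}]$, with $t_0=0$, we have
\[
 H_r(G)=E\int G_i(Y_{t_1},\dots,Y_{t_i},z)\,P_{r,t_{i+1}}(Y_r,dz),
\]
where $G_i$ is obtained by integrating out the later coordinates. By
Assumption \ref{ass1}, $G_i$ is bounded and continuous, and $r\mapsto H_r(G)$ is
continuous, hence uniformly continuous.

For a cell $I=[s,s+h]$ put $\Delta_I(G)=H_{s+h}(G)-H_s(G)$. We claim that
\begin{equation}\label{germ}
 |\Delta_I(G)|\ \le\ \beta(h)\,(\sup G-\inf G)
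\end{equation}
if $G$ does not depend on the coordinates in $U(I)$. Indeed, let $u=s+2h$. Insert the
values of $Y$ in the coordinates up to time $s$, and integrate the coordinates from
time $u$ on against the Markov process started at $(u,z)$. This gives an
$\F_s$-measurable random function $g(z)$ with values between $\inf G$ and $\sup G$,
and
\[
 \Delta_I(G)=E\int g(z)\,\Big(E[P_{s+h,u}(Y_{s+h},dz)\mid\F_s]-P_{s,u}(Y_s,dz)\Big).
\]
So \eqref{germ} follows from Assumption \ref{ass2}.

\smallskip
\emph{Summing over scales:}
Let $\Sigma_j=\sum_I\Delta_I(F^{U(I)})$, where $I$ runs over the cells of level $j$.
Cells to the right of $t_n$ contribute zero. For large $j$, the function $F^{U(I)}$
belonging to the first cell is constant, so $\Sigma_j=0$.

At every level, $\sum_I\Delta_I(F)=E\,F(Y)-H_0(F)$. Moreover, $F^{U(I)}=F$ except for
at most $2n$ cells, and the functions $F-F^{U(I)}$ belong to a finite family. By
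uniform continuity, $\Sigma_j\to E\,F(Y)-H_0(F)$ as $j\to-\infty$.

Since $\Delta_I$ is additive in $I$, the bounds \eqref{inf} and \eqref{germ} give
\begin{align*}
 |\Sigma_j-\Sigma_{j+1}|
 &=\Big|\sum_{I\text{ of level }j}\Delta_I\big(F^{U(I)}-F^{U(I^*)}\big)\Big|\\
 &\le\beta(a2^j)\sum_{I\text{ of level }j}w\big(U(I^*)\setminus U(I)\big)
 \ \le\ 2\beta(a2^j)\,w(T).
\end{align*}
Hence $|E\,F(Y)-H_0(F)|\le2\,w(T)\sum_j\beta(a2^j)$.

To change the initial law, write $F-\inf F=\sum_{t\in T}(F^{[0,t)}-F^{[0,t]})$. The
term with index $t$ takes values in $[0,w_t]$ and depends only on the coordinates
from time $t$ on. By the Markov property,
$|H_0(F)-E\,F(X)|\le\sum_tw_t\|\mu P_{0,t}-\nu P_{0,t}\|$. Altogether,
\begin{equation}\label{test}
 |E\,F(Y)-E\,F(X)|\ \le\ \sum_{t\in T}w_t\,e(t).
\end{equation}

\smallskip
\emph{From test functions to one coupling:}
Let $\mathcal C\subset\R_+^T$ be the set of vectors $v$ such that some coupling of
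$X|_T$ and $Y|_T$ satisfies $P[X_t\ne Y_t]\le v_t$ for all $t\in T$. This set is convex
and stable under increasing coordinates. It is closed, because the couplings form a
weakly compact set and $\{x_t\ne y_t\}$ is open.

Suppose $e|_T\notin\mathcal C$. Separation gives weights $w_t\ge0$ with
$\inf_{v\in\mathcal C}\sum_tw_tv_t>\sum_tw_te(t)$. Adding a small constant, we may
take the weights positive. This contradicts \eqref{test} and Lemma \ref{dual}. Thus
$e|_T\in\mathcal C$.

Now exhaust a countable dense set $T_\infty$ of generic times by finite sets. Extend
the corresponding couplings to couplings of the laws on $\St^{T_\infty}$, and take a
weak limit point. It satisfies $P[X_t\ne Y_t]\le e(t)$ for all $t\in T_\infty$. A
c\`adl\`ag path is determined by its values on $T_\infty$, so we obtain a coupling of
the processes. For arbitrary $t$, choose $t_m\downarrow t$ in $T_\infty$. By right
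continuity,
$P[X_t\ne Y_t]\le\liminf_mP[X_{t_m}\ne Y_{t_m}]\le e(t)$.
\end{proof}

\begin{lem}\label{defect}
Suppose that $\|P_{r,r+h}(z,\cdot)-P_{r,r+h}(z',\cdot)\|\le\rho_h(z,z')$ for all
$r,z,z'$. For $r\le t$, let $X^r_t$ have conditional law $P_{r,t}(Y_r,\cdot)$ given
$\F_r$. Then for any partition $s=r_0<\dots<r_m=s+h$,
\[
 \delta(s,s+h,s+2h)\ \le\ \sum_{i=1}^mE\,\rho_h\big(Y_{r_i},X^{r_{i-1}}_{r_i}\big).
\]
\end{lem}

\begin{proof}
Let $u=s+2h$. By the tower property and the triangle inequality,
$\delta(s,s+h,u)\le\sum_i\delta(r_{i-1},r_i,u)$. By Jensen's inequality,
\[
 \delta(r,t,u)\ \le\ E\,\|P_{t,u}(Y_t,\cdot)-P_{t,u}(X^r_t,\cdot)\| .
\]
For $u-t\ge h$ this is at most $E\,\rho_h(Y_t,X^r_t)$, because Markov kernels contract
the total variation distance.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Two solutions of \eqref{X} with the same noise separate at most at rate $\Lambda$.
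Together with continuity in probability, this gives Assumption \ref{ass1}. Let $X^r$
solve \eqref{X} from $(r,Y_r)$ with the noise that drives $Y$. We use
Lemma \ref{defect} with $\rho_h(z,z')=k(h)|z-z'|$.

In case (i), $|Y_t-X^r_t|\le e^{\Lambda(t-r)}\int_r^t|dA|$. Letting the mesh of the
partition tend to zero, we see that $\beta(h)=Mhk(h)$ satisfies
Assumption \ref{ass2}.

In case (ii), Gronwall's lemma gives $E|Y_t-X^r_t|\le e^{\Lambda(t-r)}\omega(t-r)$.
For $h\le1$ we use the trivial partition and get
$\beta(h)=e^\Lambda k(h)\omega(h)$. For $h>1$ we use $\lceil h\rceil$ equal pieces
and get $\beta(h)=2e^\Lambda hk(h)\omega(1)$. Both assertions now follow from
Theorem \ref{thm1}.
\end{proof}

\begin{proof}[Details for Examples \ref{ex:stable}--\ref{ex:spde}]
\emph{Stable noise with $\alpha\le1$:}
Let $X_t$ and $Y_t$ have the laws of $L_t$ and $L_t+mt$ as processes. Fix an interval
$I$ and consider the fraction of $t\in I$ with $\langle m,X_{t+h}-X_t\rangle>0$. It
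has mean $1/2$ and variance $O(h)$. The corresponding fraction for $Y$ also has
variance $O(h)$. Its mean is $P[\langle m,L_1\rangle>-|m|^2h^{1-1/\alpha}]$, which is
at least $1/2+3\epsilon$ for all $h\le1$, with $\epsilon>0$ independent of $I$.

If a coupling were sticky, Lebesgue's density theorem would give a rational interval
$I$ such that, with positive probability, $X$ and $Y$ agree on a fraction
$1-\epsilon$ of $I$. On this event the two fractions differ by at most
$2\epsilon+h/|I|$. Letting $h\downarrow0$ gives a contradiction.

\smallskip
\emph{Kinetic equations:}
Let $z=(q,v)$, $z'=(q',v')$ and $h\le1$. Let $\psi$ be the cubic polynomial with
$(\psi,\psi')(0)=z'-z$ and $(\psi,\psi')(h)=0$. Adding $(\psi,\psi')$ to the solution
started at $z$ gives a process started at $z'$ with the same value at time $h$. It
solves the system with an extra drift in the velocity, bounded by
$C(h^{-2}|q-q'|+h^{-1}|v-v'|)$. By Girsanov's theorem and Pinsker's inequality, we can
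take
\[
 \rho_h(z,z')=C\big(h^{-3/2}|q-q'|+h^{-1/2}|v-v'|\big)\qquad\text{for }h\le1 .
\]
Combined with the Wasserstein bound, this gives $\rho_h(z,z')=Ce^{-ch}|z-z'|$ for
$h>1$. Under synchronous coupling over a time $h\le1$, the expected errors are at most
$C\omega(h)$ in the velocity and $Ch\omega(h)$ in the position. Lemma \ref{defect}
yields $\beta(h)=C\omega(h)h^{-1/2}$ for $h\le1$ and $\beta(h)=Che^{-ch}\omega(1)$ for
$h>1$.

\smallskip
\emph{The stochastic heat equation:}
The transition kernels are Gaussian with a common covariance. For starting points
that differ by $z$, the squared Cameron--Martin distance between the means is
$\sum_i2\lambda_iz_i^2/(e^{2\lambda_ih}-1)$. Here $\lambda_i\ge1$ are the eigenvalues
of $1-\Delta$ and $z_i$ the coefficients of $z$. Since $e^{2x}-1\ge2xe^x$, the bound
\eqref{k} holds in the $H^{-\gamma}$ norm with the integrable function
$k(h)=Ch^{-(1+\gamma)/2}e^{-h/4}$.

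Furthermore, $Y_t-X^r_t=\int_r^te^{(t-s)(\Delta-1)}a_s\,ds$, so Lemma \ref{defect}
gives $\beta(h)=Mhk(h)$. For $\lambda\le1$, Nelson's estimate bounds the densities of
the $\Phi^4_2$ measures uniformly in $L^2$ of the Gaussian invariant measure
\cite[Chapter V]{Si}. Under that Gaussian measure, the $H^{-\gamma}$ norm of the Wick
cube is square integrable. The Cauchy--Schwarz inequality gives $M\le C_\gamma\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
\emph{Upper bound in (i):}
Gluing couplings shows that $D(f+g)\le D(f)+D(g)$, and the choice $B=B'$ shows that
$D(f-g)\le|\{f\ne g\}|$. So it suffices to prove $D(g)\le C[g]$. As $g$ need not be
continuous, we argue directly.

Let $\phi$ be a tent function of height $v\in\R^d$ and half-width $h$, centred in
$h\Z\cap(0,1]$. Its Cameron--Martin norm on $[0,1]$ is at most $|v|\sqrt{2/h}$. Couple
the coordinates of $B$ and $B'+\phi$ along $\phi$ maximally, and keep the orthogonal
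components equal. The paths then differ only on the support of $\phi$, and only with
probability at most $|v|/\sqrt{\pi h}$. Thus $D(\phi)\le2|v|\sqrt h$.

Set $g=0$ on $(-\infty,0)$. For $h=2^{-j}$, $j\ge0$, let $g_j$ be the linear
interpolation of $t\mapsto h^{-1}\int_{t-h}^tg$ on $h\Z\cap[0,1]$. Then $g_j(0)=0$,
$g_j\to g$ almost everywhere, and $D(g_0)\le2[g]$. For $j\ge1$, the function
$g_j-g_{j-1}$ is a sum of tents of half-width $h$. The height at the node $t$ is a
difference of two weighted averages of $g$ over $[t-3h,\min(t+h,1)]$, with densities
at most $1/h$. Therefore
\[
 D(g_j-g_{j-1})\ \le\ Ch^{-3/2}\iint_{-\infty<s<t<1,\ t-s\le4h}|g(t)-g(s)|\,ds\,dt .
\]
Summing over $j$ gives $\sup_jD(g_j)\le C[g]$. Take a weak limit point of nearly
optimal couplings for the $g_j$. Whenever $g_j(t)\to g(t)$, the probability of
$\{B_t\ne B'_t+g(t)\}$ in the limit is at most the lower limit of the corresponding
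probabilities for $g_j$. Fatou's lemma gives $D(g)\le C[g]$.

\smallskip
\emph{Lower bound in (i):}
Fix a coupling, and let $Z=B'+f-B$, $p(t)=P[Z_t\ne0]$ and $\theta=\int_0^1p$. The
function $p$ is lower semicontinuous. So $\Gamma=\{p\le1/6\}$ is closed, it contains
$0$, and $|\Gamma^c|\le6\theta$. By \eqref{two}, $|f(t)-f(s)|\le|t-s|^{1/2}$ on
$\Gamma$.

Apply Lemma \ref{interp}, and put $g=f_\Gamma$ and $\tilde p(t)=P[Z_\Gamma(t)\ne0]$.
Each value of $Z_\Gamma$ is a convex combination of two values of $Z$ on $\Gamma$.
Hence $\tilde p\le1/3$ everywhere. Also $\tilde p=p$ on $\Gamma$, so
$\int\tilde p\le3\theta$. Proposition \ref{cont} bounds the double integral in $[g]$ by
$C\sqrt d\,\theta$. By \eqref{two} with $s=0$, we have $|g(t)|t^{-1/2}\le3\tilde p(t)$.
Thus $\mathcal K(f)\le[g]+6\theta\le C\sqrt d\,\theta$.

\smallskip
\emph{Necessity in (ii):}
Suppose the coupling is sticky. By the density theorem, there are a closed rational
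interval $I$ and an event $G$ with $P[G]>0$ on which $Z$ vanishes on more than three
quarters of $I$. The set
\[
 \Gamma=\{t\in I:\ P[Z_t=0\mid G]\ge3/4\}
\]
is closed and has positive measure. For $s,t\in\Gamma$ we have
$P[Z_s=Z_t=0]\ge P[G]/2$. Comparing increments gives
$\Psi(|f(t)-f(s)|/|t-s|^{1/2})\le1-P[G]/2$, so $f$ is $1/2$-H\"older on $\Gamma$.
Moreover, $P[Z_\Gamma(t)=0]\ge P[G]/2$ for every $t\ge\min\Gamma$.

By Lemma \ref{interp} and Proposition \ref{cont}, the double integral for $f_\Gamma$
over $[\min\Gamma,1]$ is finite. Since $f_\Gamma$ is bounded, its extension by zero
belongs to $W^{1/2,1}$. It agrees with $f$ on $\Gamma$.

\smallskip
\emph{Sufficiency in (ii):}
Let $g\in W^{1/2,1}$ with $|\{f=g\}|>0$, and put
\[
 S_r(s)=\int_s^{\min(s+r,1)}|g(t)-g(s)|\,(t-s)^{-3/2}\,dt .
\]
Choose a density point $s_0\in(0,1)$ of $\{f=g\}$ with $f(s_0)=g(s_0)$ and
$S_1(s_0)<\infty$, which is a Lebesgue point of every $S_{1/n}$. For $u\in[0,1]$
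define $g^r(u)=r^{-1/2}(g(s_0+ru)-g(s_0))$, and define $f^r$ in the same way. Then
\[
 \limsup_{r\downarrow0}\,[g^r]\ \le\
 \limsup_{r\downarrow0}\Big(S_r(s_0)+\frac1r\int_{s_0}^{s_0+r}S_r(s)\,ds\Big)
 \ \le\ \inf_nS_{1/n}(s_0)\ =\ 0,
\]
and $|\{f^r\ne g^r\}|\to0$. By (i), $D(f^r)<1$ for small $r$.

Couple the paths on $[0,s_0]$ so that $B_{s_0}=B'_{s_0}+f(s_0)$ with positive
probability. Independently, couple the increments on $[s_0,s_0+r]$ by rescaling a
sticky coupling for $f^r$. Afterwards use independent increments. The resulting
coupling is sticky.

\smallskip
\emph{Proof of (iii):}
By Girsanov's theorem, the laws of $X$ and $Y$ on $[0,1]$ are equivalent to those of
$x+B$ and $x+f+B$. It remains to note that the existence of a sticky coupling is
preserved when the marginals are replaced by equivalent measures. Let $\pi$ be sticky
and let $\varphi_1,\varphi_2>0$ be the densities of the new marginals. The measure
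$\min(\varphi_1(\omega_1),\varphi_2(\omega_2))\,\pi(d\omega_1,d\omega_2)$ is equivalent
to $\pi$, and its marginals are dominated by the new ones. Adding the normalized
product of the remainders completes it to a sticky coupling.
\end{proof}

\begin{proof}[Details for Example \ref{ex:takagi}]
The function $f$ has modulus of continuity
\[
 \omega(h)=\sum_j\epsilon_j2^{-j/2}\min(2^jh,1)\ \le\ C\sqrt h,
\]
and $\int_0^1\omega(h)h^{-3/2}dh\le4\sum_j\epsilon_j$. If the series converges,
Theorem \ref{thm3} gives a sticky coupling.

Suppose it diverges. On a dyadic interval $I$ of length $2^{-j}$, the terms of $f$
with index below $j$ are affine, and those with index above $j$ have period
$2^{-j-1}$. Both kinds are orthogonal to $\cos(2\pi2^jt)$ on $I$. Testing against this
cosine gives
\[
 \int_I|f(t)-a|\,dt\ \ge\ \pi^{-2}\epsilon_j2^{-3j/2}\qquad\text{for every }a\in\R .
\]
Choose $I\subset[s+2^{-j},s+3\cdot2^{-j}]$ and $a=f(s)$, and sum over large $j$. It
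follows that $\int_s^{s+\eta}|f(t)-f(s)|(t-s)^{-3/2}dt=\infty$ for all $s$ and
$\eta>0$. By Proposition \ref{cont}, $p=1$ almost everywhere for every coupling.

Finally, the defect on scale $h$ is at most $\omega(h)/\sqrt h$. For
$\epsilon_j=c\beta(2^{-j})$, split the sum defining $\omega$ at $2^{-j}=h$. The two
monotonicity assumptions on $\beta$ give $\omega(h)\le Cc\sqrt h\,\beta(h)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
Let $Z=B'+f-B$, and let $(\F_t)$ be the common filtration. The set $\{Z=0\}$ is
predictable and has positive measure for $P\otimes dt$. It can be approximated in
measure by finite disjoint unions of rectangles $G\times(a,a']$ with $G\in\F_a$. Hence
it has density greater than $3/4$ in one such rectangle.

Let $P'=P[\,\cdot\mid G]$. Under $P'$, the process $B'-B$ is a martingale on
$[a,a']$, and $\Gamma=\{t\in[a,a']:P'[Z_t=0]\ge3/4\}$ is a closed set of positive
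measure. For $s<t$ in $\Gamma$, Jensen's inequality gives
\begin{align*}
 E'|Z_t|\ &\ge\ E'|Z_s+f(t)-f(s)|\\
 &\ge\ E'|Z_s|+\big(P'[Z_s=0]-P'[Z_s\ne0]\big)\,|f(t)-f(s)|\\
 &\ge\ E'|Z_s|+\tfrac12\,|f(t)-f(s)| .
\end{align*}
So the variation of $f$ along $\Gamma$ is at most $2\sup_tE'|Z_t|<\infty$. The function
$f_\Gamma$, extended by zero, has bounded variation and agrees with $f$ on $\Gamma$.
\end{proof}

\end{document}
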